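# Cyclicity two for Lotka–Volterra centers and for open regions of reversible quadratic centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the period annulus of every generalized Lotka–Volterra center, except the Hamiltonian triangle, has cyclicity two under quadratic perturbations. This completes the cyclicity problem for period annuli in that class. We prove the same for explicit unbounded two-dimensional regions of reversible centers. The orbits need not be algebraic, and the proofs use neither Picard–Fuchs equations nor computer algebra.

## 1. Known and new results

The *cyclicity* of a period annulus is the maximal number of limit cycles that bifurcate from its compact subsets under arbitrary small quadratic perturbations. Quadratic centers form four classes [2], and the following was known.

* **Hamiltonian.** The cyclicity is two, except for the Hamiltonian triangle, where it is three. See [5, 6] and their references.
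* **Codimension four.** The cyclicity is three (Meng and Zhao [4]).
* **Lotka–Volterra.** Żołądek [2, Theorem 5] obtained the value two for non-Hamiltonian centers with two real invariant lines. For complex invariant lines only special examples had been settled, such as the isochronous center.
* **Reversible.** Gautier, Gavrilov and Iliev [1, Theorem 3] obtained the value two for two systems, called (r11) and (r18). The later results I know of concern single systems or one-parameter families, for example [7, 9, 10, 11] and the works surveyed in [4]. Iliev [3] conjectured the value, two or three, for all parameters; his diagram is reproduced in [8].

The last two classes are listed as open in [4].

A generalized Lotka–Volterra center has the form $\dot z=iz+Az^2+C\bar z^2$ with $(A,C)\in\mathbb C^2\setminus\{0\}$. The Hamiltonian triangle is the case $A=0$.

**Theorem A.** *The period annulus of every generalized Lotka–Volterra center other than the Hamiltonian triangle has cyclicity exactly two.*

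The new part is the two-parameter family with complex invariant lines. The proof also covers the real case, so it gives the non-Hamiltonian cases of Conjecture 2 of [1] without using [2, Theorem 5].

A reversible center $\dot z=-iz+az^2+2|z|^2+b\bar z^2$ with real $a\ne b$ is affinely equivalent to the center $(1,0)$ of
$$\dot x=xy,\qquad \dot y=-my^2-(x-1)(\alpha x+\beta),\qquad \beta=1-\alpha, \tag{R}$$
where $m=-\frac{a+b+2}{2(a-b)}$ and $\alpha=\frac{a+b-2}{2(a-b)}$. We allow all $(m,\alpha)\in\mathbb R^2$. The line $\alpha=-m$ consists of Lotka–Volterra centers. Define $\alpha_\pm(m)$ as follows.

| range of $m$ | $\alpha_-(m)$ | $\alpha_+(m)$ |
|---|---|---|
| $m\le-2$ | $1$ | $-m$ |
| $-2<m\le-1$ | $0$ | $1$ |
| $-1\le m\le-1/3$ | $0$ | $-(3m+1)/2$ |
| $-1/3\le m\le1/2$ | $-(3m+1)/2$ | $\min(0,-m)$ |
| $m\ge1/2$ | $-m$ | $0$ |

**Theorem B.** *Suppose that $\alpha\le\alpha_-(m)$ or $\alpha\ge\alpha_+(m)$, and that $(m,\alpha)$ is none of $(-2,1)$, $(-\frac13,0)$, $(\frac12,-\frac12)$. Then the period annulus of the center $(1,0)$ of (R) has cyclicity exactly two.*

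The three excluded points have cyclicity three [3, 4]. Theorem 3 of [1] is the case of the two points $(-\frac56,1)$ and $(\frac14,0)$. Theorem B proves Iliev's conjecture outside one bounded interval of $\alpha$ for every real $m$. I do not settle the conjecture inside these intervals, which contain the conjectured regions of cyclicity three.

Comparing the two branches of a level set is an idea used in [7]. Laplace transforms were applied to Lotka–Volterra periods by Rothe [12]. Section 3 is the division argument of Bautin, in the spirit of [2, 3].

## 2. Chains

Functions in this section are analytic on an interval $(0,h_*)$, $h_*\le\infty$, and integrable at $0$. Put $(g*L)(h)=\int_0^hg(h-v)L(v)\,dv$.

A three-dimensional space is *Chebyshev* if each nonzero element has at most two zeros, counted with multiplicity. Its Wronskian then never vanishes.

A *chain* of $L$ is a triple $u_1\le u_2\le u_3$ in $(0,h_*)$ with
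$$L(u_1)=L'(u_2)=L''(u_3)=0.$$
By Rolle's theorem, a function without chains has at most two zeros, counted with multiplicity. Call $g$ *admissible* if $g>0$, $g'<0$ and $g''>0$.

**Lemma 1.** *If $g$ is admissible and $L$ has no chain, then $I=g*L$ has no chain.*

*Proof.* We may assume $L>0$ near $0$. Let $u_1$ be the first zero of $L$, and $u_2$ the first zero of $L'$ in $[u_1,h_*)$. A missing zero is replaced by $h_*$. Then $L'<0$ on $(u_1,u_2)$. If $u_2<h_*$, then $L''(u_2)\ge0$, so $L''>0$ on $[u_2,h_*)$ because there is no chain.

Clearly $I>0$ on $(0,u_1]$. For $u_1<h\le u_2$,
$$I'(h)=\int_0^{u_1}g'(h-v)L\,dv+\int_{u_1}^hg(h-v)L'\,dv<0.$$
For $h>u_2$,
$$I''(h)=\int_0^{u_1}g''(h-v)L\,dv+\int_{u_1}^{u_2}g'(h-v)L'\,dv+\int_{u_2}^hg(h-v)L''\,dv>0.$$
These three inequalities exclude a chain of $I$. ∎

**Lemma 2.** *Let $\mathcal K$ be the solution space of a third-order homogeneous linear equation with constant coefficients. Suppose its characteristic roots are real and at least two are nonnegative. If $g_1,g_2$ are admissible, then $g_1*\mathcal K$ and $g_1*g_2*\mathcal K$ are Chebyshev.*

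*Proof.* Let $r\ge0$ be the middle root. Multiplication by $e^{-rv}$ respects convolution and admissibility, so we may assume the roots are $-b\le0\le a$.

Nonzero constants have no chain. If $K\in\mathcal K$ is nonconstant and $K'(u)=0$, then $K'(u+s)$ is a nonzero multiple of $e^{as}-e^{-bs}$, or of $s$ if $a=b=0$. So $K''$ never vanishes. Now apply Lemma 1. ∎

**Lemma 3.** *Let $\mathcal L$ be a three-dimensional space with nowhere vanishing Wronskian. Suppose it contains $F,G$ with*
$$F(0+)=G(0+)=0,\qquad F'>0,\qquad G'>0,\qquad (G'/F')'>0.$$
*Let $0\neq L\in\mathcal L$.*

(a) *If $L(u_1)=L'(u_2)=0$ with $u_1\le u_2$, then $L''(u_2)\ne0$ and $L'\ne0$ on $(u_2,h_*)$.*

(b) *If also $G''>0$, then $L$ has no chain.*

*Proof.* Put $z=G/F$ and $w=G'/F'$. The hypotheses give $0<z<w$ and $z'>0$. Define functions $a,b$ by $L=aF+bG$ and $L'=aF'+bG'$. Then
$$a'=-zb',\qquad (L/F)'=bz',\qquad (L'/F')'=b'(w-z)+bw',$$
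$$L''=aF''+bG''+b'F'(w-z).$$
The function $b'$ is a nonvanishing multiple of the Wronskian $W(F,G,L)$. After changing the sign of $L$ if necessary, either $b'>0$ everywhere or $b$ is a nonnegative constant.

Let $u_1,u_2$ be as in (a). Then $b\not\equiv0$, since $L$ has a zero. If $b(u_2)<0$, then $L/F$ decreases on $(0,u_2]$ to the value $b(z-w)>0$. This contradicts $L(u_1)=0$. Thus on $[u_2,h_*)$ both $b$ and $b'$ are nonnegative, and they never vanish together. So $(L'/F')'>0$ there, which proves (a).

For (b), consider a point of $[u_2,h_*)$. If $F''\ge0$ there, then $L''=F'(L'/F')'+F''L'/F'>0$. If $F''<0$, use $a\le a(u_2)=-b(u_2)w(u_2)\le0$ in the displayed formula for $L''$. Again $L''>0$. ∎

## 3. Reduction to a three-dimensional space

Near a non-Hamiltonian center, an affine change of variables and a time scaling, both analytic in the coefficients, give
$$\dot z=(i+\lambda)z+Az^2+Bz\bar z+C\bar z^2,\qquad 2A+\bar B\in\mathbb R\setminus\{0\}.$$
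The Lotka–Volterra centers are given by $\lambda=B=0$. The reversible centers are given by $\lambda=\operatorname{Im}B=\operatorname{Im}C=0$. We use the classical first three focal values [2]. Up to nonzero factors, and each when the preceding ones vanish, they are
$$\lambda,\qquad \operatorname{Im}(AB),\qquad \operatorname{Im}\big((2A+\bar B)(A-2\bar B)\bar BC\big). \tag{1}$$

**Lemma 4.** *Each non-Hamiltonian reversible or Lotka–Volterra center has a space $\mathcal B$ of functions on its annulus, with $\dim\mathcal B\le3$, such that:*

1. *$\mathcal B$ contains all first-order Melnikov functions of quadratic perturbations.*
2. *If $\mathcal B$ is three-dimensional and Chebyshev, the cyclicity is two.*
3. *At and near a Lotka–Volterra center, $\mathcal B$ has dimension three and depends continuously on the center.*

*Proof.* Take a transversal segment from the center to any orbit of the annulus. The displacement $d$ on it is analytic in the point and the parameters. It vanishes on both sets of centers. Successive division therefore gives
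$$d=\lambda\Psi_1+(\operatorname{Im}B)\Psi_2+(\operatorname{Re}B\operatorname{Im}C)\Psi_3.$$
Here the $\Psi_j$ are analytic, $\Psi_2$ is independent of $\lambda$, and $\Psi_3$ is independent of $\lambda$ and $\operatorname{Im}B$. Let $\mathcal B$ be their span at the given center. The three weights vanish there, which gives property 1.

Suppose a sequence of perturbations tending to zero has three limit cycles in a fixed compact subannulus. Normalize the vector of weights and pass to a convergent subsequence. The limit is a nontrivial combination of the $\Psi_j$ with three zeros, counted with multiplicity. This is impossible if $\mathcal B$ is Chebyshev. Conversely, a Chebyshev space contains a function with two simple zeros, and the weights can be made a small multiple of any vector. This proves property 2.

By (1), at a Lotka–Volterra center $\Psi_1,\Psi_2,\Psi_3$ vanish to the exact orders $1,3,5$ in the radius. They are therefore independent, which gives property 3. ∎

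From now on we parametrize the transversal by a first integral that vanishes at the center.

## 4. Proof of Theorem A

### 4.1. The space $\mathcal B$

The quadratic part of a Lotka–Volterra center has harmonic components. It has an invariant direction, since such directions are the roots of a binary cubic.

We can choose this direction so that the component normal to it is not identically zero. Indeed, otherwise the quadratic part is a constant vector times an indefinite form, and we take a null direction of that form which is not parallel to the vector. After a rotation and a scaling, the system is
$$\dot\xi=y(1+\xi),\qquad \dot y=-\xi-m(y^2-\xi^2)+n\xi y.$$
It is Hamiltonian only for $(m,n)=(\frac12,0)$, which we exclude.

Put $x=1+\xi$, $q=1-m\xi$, $w=y/q$ and $\mu=m(m+1)$. Then
$$\dot\xi=wS_1(\xi),\qquad \dot w=-\xi S_2(w),$$
where
$$S_1=xq,\qquad S_2=1-nw-\mu w^2=(1+b_1w)(1+b_2w).$$
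A first integral is $H=H_1(\xi)+H_2(w)$, with $H_j(u)=\int_0^u s\,ds/S_j(s)$. Each $H_j$ tends to $+\infty$ at both ends of the component of $\{S_j>0\}$ containing $0$. The ovals $H=h$, $0<h<\infty$, fill the whole period annulus, since the outer boundary of their union lies on invariant lines or at infinity.

Consider either potential, with $S=(1+cu)(1+c'u)$. Let $u_-(\tau)<0<u_+(\tau)$ be its inverse branches, and put
$$[f]=f(u_+)-f(u_-),\qquad g_j=[1/u].$$
For large $\zeta$, the Laplace transform of $[f/u]$ at $\zeta$ is $\int fe^{-\zeta H_j}du/S$. Let $\langle f\rangle$ be this integral divided by $\hat g_j(\zeta)$. Integration by parts gives $\langle Sf'\rangle=\zeta\langle uf\rangle$. Taking $f=1,\ u,\ 1/(1+cu)$, we obtain
$$\langle u\rangle=0,\qquad \langle S\rangle=\zeta\langle u^2\rangle=\frac{\zeta}{\zeta-cc'},$$
$$\Big\langle\frac{u}{1+cu}\Big\rangle=\frac{-c}{\zeta-c(c-c')},\qquad \Big\langle\frac{u^2}{1+cu}\Big\rangle=\frac1{\zeta-c(c-c')}. \tag{2}$$
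Set
$$r_0=m+1,\quad r_1=b_1(b_1-b_2),\quad r_2=b_2(b_2-b_1),\quad \Pi=(\zeta-r_1)(\zeta-r_2).$$
For $b_1\ne b_2$, partial fractions give
$$\langle w/S_2\rangle=\frac{n(\zeta-\mu)}\Pi,\qquad \langle w^2/S_2\rangle=\frac{\zeta-2\mu}\Pi,\qquad \langle w^3/S_2\rangle=\frac n\Pi. \tag{3}$$

The Melnikov function of a perturbation $(P,Q)$ of $(\dot\xi,\dot y)$ is the time integral over $H=h$ of
$$\frac{\xi P}{S_1}+\frac{w(Q+mwP)}{qS_2}.$$
For the quadratic perturbations $(0,y)$, $(0,y^2)$ and $(q^2S_2,0)$, this integrand is respectively
$$w^2/S_2,\qquad qw^3/S_2,\qquad \xi qS_2/x+mqw^2.$$
Since $dh\,dt=d\xi\,dw/(S_1S_2)$, the Laplace transforms in $h$ factor. By (2) and (3), they are $\hat g_1\hat g_2$ times
$$\frac{\zeta-2\mu}{\Pi},\qquad \frac n\Pi,\qquad -\frac{m+1}{\zeta-r_0}\cdot\frac{\zeta}{\zeta+\mu}+\frac m{\zeta+\mu}=\frac{-1}{\zeta-r_0}.$$
For generic $(m,n)$ these are independent. Hence
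$$\mathcal B=g_1*g_2*\mathcal K, \tag{4}$$
where $\mathcal K$ is the real solution space with characteristic roots $r_0,r_1,r_2$. By Lemma 4(3) and continuity, (4) holds for all $(m,n)\neq(\frac12,0)$.

### 4.2. Real invariant lines

If $c,c'$ are real, then on each branch $t=1/u$ satisfies
$$dt/d\tau=-t(t+c)(t+c').$$
It moves monotonically from $\pm\infty$ without crossing $0$, $-c$ or $-c'$. So $(t+c)(t+c')$ is positive and decreasing, and $|t|$ is decreasing and log-convex. Thus $g_1$ is always admissible, and $g_2$ is admissible when $b_1,b_2$ are real.

In that case $r_1+r_2=(b_1-b_2)^2\geq0$ and $r_1r_2=\mu(b_1-b_2)^2$. Also $r_0>0$ if $\mu<0$. So at least two roots are nonnegative, and Lemma 2 shows that $\mathcal B$ is Chebyshev.

### 4.3. Complex invariant lines

Now $b_{1,2}=-n/2\pm i\omega$ with $\omega>0$. Then $\varrho:=-\mu>0$ and $-1<m<0$. The case $n=0$ is (R) with $\alpha=-m$ and is covered by Theorem B, whose proof does not use this subsection. Reversing $y$ and time if necessary, assume $n>0$. Primes denote $d/d\tau$.

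The kernel $g_2$ need not be admissible. Put $E=[w/(1+b_2w)]$, which equals $e^{r_2\tau}*g_2$ by (2), and let
$$\mathcal M=\operatorname{span}\{g_2,\operatorname{Re}E,\operatorname{Im}E\}.$$
The transforms of its elements are $\hat g_2R/\Pi$, where $R$ is any real polynomial of degree at most two.

**Step 1: the Wronskian of $\mathcal M$ does not vanish.** Write $1/w_\pm=e\pm s$ and $f=n/2-e$. Then $g_2=2s$ and $s>|e|$. The equation for $t=1/w$ gives
$$\nu:=s'/s=-(\omega^2+s^2+f^2-2ef),\qquad e'=-f'=s^2(2f-e)-e(\omega^2+f^2).$$
From $H_2=w^2/2+nw^3/3+\cdots$ we get $e(0+)=n/3$ and $f(0+)=n/6$. Moreover $e'>0$ where $e=0$, and $f'>0$ where $f=0$. Hence $e,f>0$ throughout.

Let $Y=E/g_2=1/(s^2-(f+i\omega)^2)$. We have $Y'=1+(r_2-\nu)Y$ and $r_2=-2\omega^2+2i\omega(e+f)$. Therefore
$$Y'/Y=2(s^2-ef+i\omega e)\neq0,\qquad Y''=(r_2-\nu)Y'-\nu'Y.$$
It follows that $\operatorname{Im}(Y''/Y')=4\omega J/|Y'/Y|^2$, where
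$$J=2(e+f)\big((s^2-ef)^2+\omega^2e^2\big)+e\nu'/2.$$
Substitute $\nu'/2=-s^2\nu+(2f-e)e'$. With $\sigma=s^2/e^2>1$ and $\kappa=f/e>0$, the result is
$$J=\omega^2e(s^2+3e^2)+e^5\big\{(\sigma+3)\kappa^2+2\sigma(\sigma-5)\kappa+\sigma(3\sigma+1)\big\}.$$
The expression in braces is positive for $\sigma\ge5$. For $1<\sigma<5$, its discriminant in $\kappa$ is $4\sigma(\sigma-1)(\sigma^2-12\sigma+3)<0$. Thus $J>0$, and the Wronskian $g_2^3\operatorname{Im}(\overline{Y'}Y'')$ is positive.

**Step 2: Lemma 3(a) applies to $e^{\varrho\tau}\mathcal M$.** Let $\gamma=[1/S_2]$. By (3), $\hat\gamma=n(\zeta+\varrho)\hat g_2/\Pi$. So $e^{\varrho\tau}\mathcal M$ contains
$$G=\int_0^\tau e^{\varrho v}\gamma(v)\,dv,\qquad F=e^{\varrho\tau}\gamma+\varrho G.$$
The functions $U_\pm=e^{2\varrho\tau}/S_2(w_\pm)$ satisfy $U_\pm(0)=1$ and $U_\pm'=nU_\pm/w_\pm$. So $U_+$ increases and $U_-$ decreases. With $\Gamma=U_+-U_-$, we have $G'=e^{-\varrho\tau}\Gamma>0$ and $F'=e^{-\varrho\tau}\Gamma'>0$. Finally,
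$$\frac{F'}{G'}=n\left(\frac1{w_+}+\frac{1/w_++1/|w_-|}{U_+/U_--1}\right)$$
has negative derivative.

**Step 3: an admissible kernel.** Put $g_0=[x/(\xi q)]$, using the branches of $H_1$. By (2), $\hat g_0=\hat g_1\zeta/(\zeta+\varrho)$. On each branch,
$$\Big(\log\frac{e^{\varrho\tau}x}{|\xi|q}\Big)'=-(1/\xi-m)^2.$$
This is negative and increasing, so $e^{\varrho\tau}g_0$ is admissible.

By (4), every nonzero $I\in\mathcal B$ has a transform
$$\hat I=\hat g_0\,\frac{\zeta+\varrho}{\zeta(\zeta-r_0)}\cdot\frac{\hat g_2R}{\Pi}.$$
Equivalently, for some nonzero $M\in e^{\varrho\tau}\mathcal M$ and with $a=\varrho+r_0>0$,
$$e^{\varrho\tau}I=(e^{\varrho\tau}g_0)*L,\qquad L=e^{a\tau}*N,\qquad N=M+\varrho\,e^{\varrho\tau}*M.$$

**Step 4: $L$ has no chain.** By Step 2, after a change of sign there are $0<u_1\le u_2\le\infty$ such that
$$M>0\ \text{on }(0,u_1),\qquad M'<0\ \text{on }(u_1,u_2),\qquad M'>0\ \text{on }(u_2,\infty).$$
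Then $N>0$ on $(0,u_1]$. Since $N'=\varrho N+M'$, the function $e^{-\varrho\tau}N$ decreases on $(u_1,u_2)$ and increases afterwards.

Suppose $L$ has a chain. Let $v_1$ be the first zero of $L$, and $v_2$ the first zero of $L'$ in $[v_1,\infty)$. Then $N$ is negative somewhere before $v_1$, while $N(v_2)=-aL(v_2)\ge0$. Hence $v_2>u_2$, and $N'>0$ on $[v_2,\infty)$. The equation $L''=aL'+N'$ with $L'(v_2)=0$ now gives $L''>0$ on $[v_2,\infty)$. This is a contradiction.

By Lemma 1, $\mathcal B$ is Chebyshev. Lemma 4 completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

For $m=\frac12$ the system is Hamiltonian and the result is known [6]. So only $m\ne\frac12$ matters when we apply Lemma 4.

We write $f\doteq g$ if $f=cg$, where $c$ is positive and continuous in all variables and parameters.

### 5.1. The space $\mathcal B$

Put $q=\alpha x+\beta$. System (R) has the integrating factor $x^{2m-1}$ and the first integral
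$$\tfrac12x^{2m}y^2+V(x),\qquad V'=x^{2m-1}(x-1)q,\quad V(1)=0.$$
The oval at level $v\in(0,h_*)$ meets $y=0$ at $0<x_-(v)<1<x_+(v)$, and $q>0$ on $[x_-,x_+]$. Put
$$[f]=f(x_+)-f(x_-),\qquad X_k(v)=\int_{x_-}^{x_+}x^{k-1}dx,\qquad Z=\int_0^vX_{-m-1}\,dv.$$
Primes on functions of $v$ denote $d/dv$.

On each branch, $u=x^mq$ satisfies
$$(u^2/2)'=\frac{m+\alpha}{x-1}+(m+1)\alpha. \tag{5}$$
Define $L_0=X_m$ and $L_1=(X_m-X_{m+1})/(m+\alpha)$. Since $(X_m-X_{m+1})'=-[1/u]$, equation (5) gives
$$L_1'=\frac{2\int_0^v[1/(x-1)]\,dv}{u_+u_-(u_++u_-)}>0. \tag{6}$$
In particular $L_1$ extends analytically to $\alpha=-m$, where $X_m=X_{m+1}$.

Next, $(m+1)Z=-\int_{x_-}^{x_+}x^{-m-1}V'dx$. This identity can be written as
$$\beta\{X_m-X_{m-1}+(m+1+\alpha)L_1\}=(m+1)(L_1-Z).$$
Hence
$$L_2=\frac{X_m-X_{m-1}+(m+1+\alpha)L_1}{m+1}$$
is analytic for all parameters, and $Z=L_1-\beta L_2$. Let $\mathcal L=\operatorname{span}\{L_0,L_1,L_2\}$. From the definitions,
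$$W(X_{m-1},X_m,X_{m+1})=(m+1)(m+\alpha)\,W(L_0,L_1,L_2). \tag{7}$$

The Melnikov function of $(P,Q)$ is $\oint x^{2m-1}(Q\,dx-P\,dy)$. Take the perturbations $(0,y)$, $(0,xy)$, $(1,0)$ and $(y^2,0)$. Substitute $y=\pm x^{-m}\sqrt{2(h-V)}$ and integrate by parts. For $m\neq\frac12$ we get nonzero multiples of the convolutions of $v^{-1/2}$ with $X_m$, $X_{m+1}$, $X_{m-1}$ and $Z$. These four functions span $\mathcal L$ if $m+\alpha\ne0$. So whenever $\dim\mathcal L=3$ and $m\ne\frac12$,
$$\mathcal B=v^{-1/2}*\mathcal L.$$
For $m+\alpha=0$ this follows by continuity from Lemma 4(3).

The kernel $v^{-1/2}$ is admissible. By Lemmas 1 and 4, it remains to verify the hypotheses of Lemma 3(b) for $\mathcal L$.

### 5.2. A formula for the Wronskian

Write $x_\pm=e^{\rho\pm\theta}$. Then $d\theta/dv>0$. In this subsection dots denote $d/d\theta$. Put $t=\dot\rho$, so that $|t|<1$.

For an arbitrary curve $\rho(\theta)$ we have $X_k=2e^{k\rho}\sinh(k\theta)/k$. With $c_k=k\coth k\theta$,
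$$\dot X_k/X_k=kt+c_k,\qquad \ddot X_k/X_k=k\dot t+k^2(1+t^2)+2ktc_k.$$
Since $\partial_k^2c_k>0$, the number $\Delta_k=c_{k+1}-2c_k+c_{k-1}$ is positive. The Wronskian with respect to $\theta$ has the form
$$W(X_{k-1},X_k,X_{k+1})=X_{k-1}X_kX_{k+1}\,\Delta_k\,\big(\Phi_k(t)-\dot t\big). \tag{8}$$
Here $\Phi_k$ is a polynomial in $t$ of degree at most three, analytic in $k$ and $\theta>0$.

For $p\in\mathbb R$, let $\mathcal C_p$ be the curve defined by $X_{p+1}=X_p$. It belongs to the potential with derivative $x^{p-1}(x-1)$. Its slope is $T_p(\theta)=c_p-c_{p+1}$. For fixed $\theta$, the map $p\mapsto T_p$ is a decreasing diffeomorphism of $\mathbb R$ onto $(-1,1)$.

**Lemma 5.**

(a) $\Phi_k(T_p)-\partial_\theta T_p\doteq(k-p)(k-p-1)(k-2p-1)$.

(b) $\partial_k\Phi_k(\pm1)>0$.

*Proof.* (a) Fix $\theta$, $\dot t$ and $|t|<1$, and count zeros in the exponent $k$. Put $a_\pm=1\pm t$ and $E_j=e^{j\theta}$. The function
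$$8\sinh((k-1)\theta)\sinh(k\theta)\sinh((k+1)\theta)\,\Delta_k(\Phi_k(t)-\dot t)$$
is the determinant whose rows, for $j=k-1,k,k+1$, are
$$\Big(E_j-E_j^{-1},\quad j(a_+E_j+a_-E_j^{-1}),\quad (j\dot t+j^2a_+^2)E_j-(j\dot t+j^2a_-^2)E_j^{-1}\Big).$$
Expanding by columns gives
$$2a_+^3e^{3k\theta}+P_+(k)e^{k\theta}+P_-(k)e^{-k\theta}+2a_-^3e^{-3k\theta},\qquad \deg P_\pm\le2.$$
The degree is at most two because, in each mixed term, two columns carry the same exponential and have proportional leading terms in $k$.

By Rolle's theorem, this exponential polynomial has at most $1+3+3+1-1=7$ real zeros, counted with multiplicity. It is positive near $\pm\infty$, so it has at most six. The hyperbolic sines account for three. Thus $\Phi_k(t)-\dot t$ has at most three zeros in $k$, and it is positive for large $k$.

On $\mathcal C_p$, the Wronskian (8) vanishes for $k=p$ and $k=p+1$. For $p\ne0,-1$, the function $x^{p+1}/(p+1)-x^p/p$ takes equal values at $x_\pm$, and so does its square. This is a linear relation between $X_{2p}$, $X_{2p+1}$ and $X_{2p+2}$, so (8) vanishes for $k=2p+1$ too. The left side of (a) is therefore the right side times a function analytic in $(k,p,\theta)$. The zero count shows that this function is positive.

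(b) Take $\rho=0$ and $t=1$ at the given $\theta$. The vanishing of (8) means that $\int_{\rho-\theta}^{\rho+\theta}f\,ds$ has a triple zero for some $f(s)=x^{k-1}P(x)$, where $x=e^s$, $P\neq0$ and $\deg P\le2$. Explicitly,
$$\int_{-\theta}^\theta f\,ds=0,\qquad f(\theta)=0,\qquad \dot t\,f(-\theta)=4f'(\theta).$$
The first two conditions give $P=(x-x_+)(x-b)$, where $b$ is the mean of $x$ for the weight $x^{k-1}(x_+-x)\,ds$. The third gives
$$\Phi_k(1)=\frac{4x_-}{x_+-x_-}\cdot\frac{\int_{-\theta}^\theta e^{k(s+\theta)}(x_+-x)^2x^{-1}ds}{\int_{-\theta}^\theta e^{k(s-\theta)}(x_+-x)(x-x_-)x^{-1}ds}.$$
The upper integral has positive $k$-derivative and the lower one has negative $k$-derivative. Finally, the symmetry $\rho\mapsto-\rho$ gives $\Phi_k(-1)=-\Phi_{-k}(1)$. ∎

Return to the curve determined by $V$, and define $p=p(\theta)$ by $t=T_p$. Taylor expansion gives
$$t=-\tfrac13(4m+2\alpha+1)\theta+O(\theta^3),\qquad T_p=-\tfrac13(2p+1)\theta+O(\theta^3).$$
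So $p$ is analytic at $\theta=0$, jointly with the parameters, and $p(0)=2m+\alpha$.

The equation $[V]=0$ is a linear relation between $X_{2m}$, $X_{2m+1}$ and $X_{2m+2}$. Hence $\dot t=\Phi_{2m+1}(t)$, and Lemma 5(a) gives
$$\dot p\doteq(p-m)(p-2m)(p-2m-1). \tag{9}$$
For $\alpha=-m,\,0,\,1$ the curve is $\mathcal C_m,\,\mathcal C_{2m},\,\mathcal C_{2m+1}$ respectively. It follows that
$$p-m\doteq m+\alpha,\qquad p-2m\doteq\alpha,\qquad p-2m-1\doteq\alpha-1. \tag{10}$$
Indeed, each quotient is analytic, equals $1$ at $\theta=0$, and by (9) solves a homogeneous linear differential equation.

Now consider $D(t)=(\Phi_{2m+1}(t)-\Phi_m(t))/(m+1)$, extended by continuity to $m=-1$. It has degree at most three. By Lemma 5 it vanishes at $T_m$ and is positive at $\pm1$. Therefore $D(t)/(t-T_m)$ has exactly one root in $(-1,1)$, and this root is simple. Write it as $T_{p_*}$, where $p_*=p_*(m,\theta)$ does not depend on $\alpha$. For all real $p$,
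$$D(T_p)\doteq(p-m)(p-p_*). \tag{11}$$
Combining (7), (8), (10) and (11), we obtain
$$W(L_0,L_1,L_2)\doteq p_*(m,\theta)-p(\theta). \tag{12}$$
By continuity this holds also when $(m+1)(m+\alpha)=0$.

### 5.3. The Wronskian does not vanish

By (11) and Lemma 5(a), there are positive continuous functions $R_1,R_2$ such that, for all real $p$,
$$(m+1)(p-p_*)=R_1(p-m+1)(2p-m+1)-R_2(p-2m)(p-2m-1).$$
Substituting $p=2m,\ \frac{m-1}2,\ 2m+1,\ m-1$ yields
$$2m-p_*\doteq3m+1,\qquad p_*-\tfrac{m-1}2\doteq3m+1,$$
$$2m+1-p_*\doteq m+2,\qquad p_*-(m-1)\doteq m+2. \tag{13}$$
We need one more comparison:
$$p_*-m\doteq2m-1\qquad(m\ge0). \tag{14}$$

To prove (14), take $\alpha=-m$. Then $p\equiv m$, and all $\theta>0$ occur. Use the variable $\tau=H_1(x-1)$ of Section 4.1. By (5), $u_\pm=e^{-\mu\tau}$ and $dv=u^2d\tau$. From $dX_k/d\tau=[x^kq/(x-1)]$ and (6) we get
$$\frac{dL_0}{d\tau}=e^{-\mu\tau}g_1,\qquad \frac{dL_1}{d\tau}=\mu L_1+L_0,\qquad \frac{dU}{d\tau}=(1-m^2)U+L_0,$$
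where $U=X_{m-1}-X_m$. Now $(m+1)L_2=L_1-U$ and $\mu-(1-m^2)=(m+1)(2m-1)$. Hence
$$L_2=(2m-1)\tilde L_2,\qquad \tilde L_2=e^{(1-m^2)\tau}*L_1.$$
After multiplication by $e^{\mu\tau}$, the functions $L_0,L_1,\tilde L_2$ form a basis of $g_1*\mathcal K$, where $\mathcal K$ has the nonnegative characteristic roots $\mu,2\mu,m+1$. By Section 4.2 and Lemma 2, their Wronskian does not vanish on the connected set $\{m\ge0,\ \tau>0\}$. At $m=0$, (13) gives $p_*<0$. Together with (12), this proves (14).

We can now check that $p\neq p_*$ under the hypotheses of Theorem B. Relations (10), (13) and (14) give the following.

| parameters | conclusion |
|---|---|
| $m>-\frac13,\ \alpha\ge0$ | $p\ge2m>p_*$ |
| $m<-\frac13,\ \alpha\le0$ | $p\le2m<p_*$ |
| $m=-\frac13,\ \alpha\ne0$ | $p\ne2m=p_*$ |
| $m>-2,\ \alpha\ge1$ | $p\ge2m+1>p_*$ |
| $m<-2,\ \alpha\le1$ | $p\le2m+1<p_*$ |
| $m=-2,\ \alpha\ne1$ | $p\ne2m+1=p_*$ |
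| $m<-2,\ \alpha\ge-m$ | $p\ge m>p_*$ |
| $0\le m<\frac12,\ \alpha\ge-m$ | $p\ge m>p_*$ |
| $m>\frac12,\ \alpha\le-m$ | $p\le m<p_*$ |

Two cases remain. Put $p_0=(m-1)/2$.

* Let $-1<m<-\frac13$ and $\alpha\ge-(3m+1)/2$. Then $p(0)\ge p_0$, and by (9) $\dot p>0$ near the level $p_0$. Hence $p\ge p_0>p_*$.
* Let $-\frac13<m<\frac12$ and $\alpha\le-(3m+1)/2$. Then $p(0)\le p_0$, and $\dot p<0$ near that level. Hence $p\le p_0<p_*$.

By (12), the Wronskian of $\mathcal L$ never vanishes.

### 5.4. The functions $F$ and $G$

**Lemma 6.** *Let $x_-(v)<1<x_+(v)$ with $x_-'<0<x_+'$. Let $\phi>0$ and $\phi'\ne0$ on $[x_-,x_+]$. Then $[\phi]$, $[\phi]'$ and $\big([\phi]/[\phi/(x-1)]\big)'$ all have the sign of $\phi'$.*

*Proof.* Only the last claim needs an argument. Fix $v$ and let $c=[\phi]/[\phi/(x-1)]$. This number has the sign of $\phi'$, and it is a strict convex combination of $x_--1$ and $x_+-1$. So at both points $x_\pm$, the function $1-c/(x-1)$ is positive and its derivative has the sign of $\phi'$. The derivative of $\phi\cdot(1-c/(x-1))$ then has that sign at both points. Hence so does $[\phi]'-c[\phi/(x-1)]'$. ∎

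For $j\in\{m-1,m\}$ and $\phi=x^{j-2m}/q$, we have
$$X_j'=[\phi/(x-1)],\qquad (X_{j+1}-X_j)'=[\phi].$$
If $\phi'\ne0$, Lemma 6 shows that $F=X_j$ and $G=\pm(X_{j+1}-X_j)$ satisfy the hypotheses of Lemma 3(b).

* For $j=m-1$, we have $-\phi'\doteq(m+1)q+\alpha x$. This is positive if $m\ge-1$ and $\alpha\ge0$, except at $(-1,0)$.
* For $j=m$, we have $-\phi'\doteq mq+\alpha x=(m+1)q-\beta$. This is negative if $m\le0$ and $\alpha\le0$, except at $(0,0)$. It is also negative if $m\le-1$ and $\alpha\le1$, except at $(-1,1)$.

Together these cover all parameters outside the quadrants $\{m>0,\alpha<0\}$ and $\{m<-1,\alpha>1\}$. The substitution $x\mapsto1/x$ turns $V$ into the potential with parameters $(-1-m,1-\alpha)$. It exchanges the two quadrants, exchanges $X_m$ and $X_{m+1}$, and preserves $L_1$. So it suffices to show that $F=X_m$ and $G=L_1$ work when $m>0$ and $\alpha<0$.

We have $F'>0$, and $G'>0$ by (6). By (5),
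$$L_1''=\Big[\frac1{u^3(x-1)}\Big]-(m+1)\alpha\big(u_+^{-2}+u_+^{-1}u_-^{-1}+u_-^{-2}\big)L_1'>0.$$
Finally, $G'/F'=(1-\eta)/(m+\alpha)$, where
$$\eta=\frac{X_{m+1}'}{X_m'}=e^\rho\,\frac{\cosh(m+1)\theta+t\sinh(m+1)\theta}{\cosh m\theta+t\sinh m\theta}.$$
The derivative $d\log\eta/d\theta$ depends only on $\theta,t,\dot t$. It is affine in $\dot t$ with positive slope.

Fix $\theta$ and compare our curve with $\mathcal C_p$ for $p=p(\theta)$, which has the same $t$. On $\mathcal C_p$, Lemma 6 with $\phi=x^{m-p}$ shows that $d\log\eta/d\theta$ has the sign of $m-p$, that is, of $-(m+\alpha)$. Passing to our curve changes $\dot t$ by
$$\Phi_{2m+1}(T_p)-\partial_\theta T_p\doteq-(m+\alpha)\,\alpha(\alpha-1),$$
by Lemma 5(a) and (10). Since $\alpha<0$, this has the same sign.

Thus, for $m+\alpha\neq0$, the derivative $(G'/F')'$ is bounded below by a positive function that is continuous across $m+\alpha=0$. It is therefore positive there as well.

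All hypotheses of Lemma 3(b) now hold, so no nonzero element of $\mathcal L$ has a chain. By Lemma 1, $\mathcal B=v^{-1/2}*\mathcal L$ is Chebyshev. Lemma 4 proves Theorem B. ∎
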